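# Bounds on Coupled-Channel Effects in the Bottomonium Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound hadronic loop effects in bottomonium analytically, for local string-breaking couplings. The bounds are governed by one number. For a single threshold it is $\nu=g^2\sqrt m/(2\sigma\sqrt B)$, where $g$ is the coupling, $m$ the meson mass, $\sigma$ the string tension and $B$ the distance below threshold. For every bare potential whose force is at least $\sigma$, and to all orders in $g$, loops add at most $\lceil\nu\rceil$ S-wave levels below a given energy. This bound is attained, and a version of it holds in every partial wave. For the Cornell potential, an exact conservation law gives closed-form upper bounds on mass shifts, continuum components and open-bottom widths. With lattice QCD couplings, the $1S$–$4S$ shifts are below 2.4, 3.9, 6.6 and 22 MeV, and the $1P$–$3P$ shifts are below 3.7, 6.5 and 17 MeV.

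## I. Introduction

The measured bottomonium spectrum now reaches the open-bottom threshold in both S and P waves. The $\chi_{b1}(3P)$ and $\chi_{b2}(3P)$ have been resolved, the $\Upsilon(10753)$ has been discovered, and the peak once called $Y_b(10890)$ is identified with the $\Upsilon(10860)$ [1]. To interpret further states, one needs to know how far $B\bar B$ loops can move the quark model levels and how many levels they can add.

Liu and Ding [2] studied these questions in the $^3P_0$ model, with oscillator wave functions and one bare state at a time. They found shifts of 55–110 MeV, partly absorbed by refitting the potential, and used the resulting spectrum to separate conventional from exotic states. Later work refined the wave functions and the vertex [3–5]. The loop theorem of Barnes and Swanson [6] relates shifts within a multiplet, and Isgur [7] showed how loops merge into the static potential for heavy quarks.

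Recent calculations use Born–Oppenheimer coupled equations with a local mixing potential [8–10], which lattice QCD constrains [11]. Their results still differ widely: 20–70 MeV in Ref. [9], and about 1–15 MeV in Ref. [10]. Each number belongs to one choice of potential and vertex. Rigorous inequalities, familiar for a single channel [12], have to our knowledge not been available for these quantities.

In this work we derive such inequalities. They hold for whole classes of models, and those for level counts and mass shifts include the configuration mixing omitted in Ref. [2]. Section II sets up the formalism. Section III establishes two properties of the bare Hamiltonian. Section IV derives the bounds and evaluates them, and Section V discusses their scope.

## II. Formalism of coupled-channel analysis

We use spin-averaged thresholds, so the orbital angular momentum $L$ of the bare pair labels independent sectors. A radial state consists of a $b\bar b$ component $\phi(r)$ and two-meson components $\chi_i(r)$. The Hamiltonian is

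$$
H=\begin{pmatrix}H_0&g^T\\ g&H_{B\bar B}\end{pmatrix},\qquad
H_0=-\frac1{m_b}\frac{d^2}{dr^2}+U(r),\qquad U=V+\frac{L(L+1)}{m_br^2},
\tag{1}
$$

$$
H_{B\bar B}=\mathrm{diag}(T_i+W_i),\qquad T_i=\frac1{m_i}\Big(-\frac{d^2}{dr^2}+\frac{l_i(l_i+1)}{r^2}\Big).
$$

The potential $V$ is confining and at most Coulomb-singular, and $W_i$ are the thresholds. Each light flavor has a mixing potential $g(r)$, which is shared between $l=L-1$ and $l=L+1$ with squared weights $L/(2L+1)$ and $(L+1)/(2L+1)$. The bare eigenfunctions and eigenvalues are $u_n$ and $E_n$, and the eigenvalues of $H$ are $M_n$.

Let $E$ lie below all thresholds, and define

$$
B_i=W_i-E,\qquad f=\sum_ig_i\chi_i,\qquad Q[\chi]=\langle\chi|H_{B\bar B}-E|\chi\rangle .
$$

The self-energy operator $\Sigma(E)=\sum_ig_i(T_i+B_i)^{-1}g_i$ satisfies

$$
\langle\phi|\Sigma|\phi\rangle=\max_\chi\big\{2\,\mathrm{Re}\langle f,\phi\rangle-Q[\chi]\big\}.
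\tag{2}
$$

The master equation of Ref. [2], $M-E_n+\Pi_n(M)=0$, keeps only the diagonal element $\Pi_n=\langle u_n|\Sigma|u_n\rangle$.

The meson sector enters our bounds through two constants $A$ and $\kappa$ such that

$$
\|f'\|^2+\kappa^2\|f\|^2\le A\,Q[\chi]\qquad\text{for all }\chi .
\tag{3}
$$

From these we form

$$
\nu=\frac{A}{2\sigma\kappa},\qquad D=\frac{A}{\kappa^2}.
\tag{4}
$$

The constants are explicit if each coupling obeys $|g_i|\le\bar g_i$ and $-r^2g_ig_i''\le l_i(l_i+1)\bar g_i^2$. In that case

$$
\|(g_i\chi_i)'\|^2=\int\big(g_i^2|\chi_i'|^2-g_ig_i''|\chi_i|^2\big)dr\le m_i\bar g_i^2\langle\chi_i|T_i|\chi_i\rangle .
$$

The triangle and Cauchy–Schwarz inequalities then give $\|f'\|^2\le A\sum_i\langle\chi_i|T_i|\chi_i\rangle$ and $\|f\|^2\le D\sum_iB_i\|\chi_i\|^2$, with

$$
A=\sum_im_i\bar g_i^2,\qquad D=\sum_i\frac{\bar g_i^2}{B_i},\qquad \nu=\frac{\sqrt{AD}}{2\sigma}.
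\tag{5}
$$

Hence Eq. (3) holds with $\kappa^2=A/D$.

The constant couplings of the lattice Hamiltonian [11] satisfy these conditions in every partial wave. For $l_i\ge1$, so does the $^3P_0$ vertex of Ref. [2] in the heavy-quark limit, where it becomes local [7,10]. For the $u$ and $d$ flavors together it is $g=2\gamma\beta^2re^{-\beta^2r^2/4}$. With $y=\beta^2r^2/2$ one finds

$$
-r^2gg''/g_{\max}^2=y^2(3-y)e^{1-y}<2.14,
$$

so one may take $\bar g=1.04\,g_{\max}$.

Finally, extend $f$ and $\phi$ by zero to $r<0$. Insert Eq. (3) into Eq. (2) and maximize over all $f$ on the line. This gives

$$
\langle\phi|\Sigma|\phi\rangle\le A\int\frac{dp}{2\pi}\frac{|\tilde\phi(p)|^2}{p^2+\kappa^2}\le D\|\phi\|^2,\qquad
\tilde\phi(p)=\int_0^\infty\phi\,e^{-ipr}dr .
\tag{6}
$$

The last bound is elementary, but it grows as $1/B$ near threshold. To improve on it we must use the dynamics of the bare system.

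## III. Non-relativistic potential model

The loops act mainly at low momentum, and a confining force limits the time the quarks can spend there. We now give two exact versions of this statement.

### A. An energy-lowering map

Suppose that $U(r)-\sigma r$ is nondecreasing for $r>r_0$. For S waves we may take $r_0=0$ whenever $V'\ge\sigma$. This covers every concave potential with asymptotic slope $\sigma$.

Given $\phi$ of finite energy, define for $r\ge r_0$

$$
w(r)=-\int_r^\infty e^{-\kappa(t-r)}\phi(t)\,dt,\qquad\text{so that}\quad \phi=w'-\kappa w .
$$

Impose the single linear condition $w(r_0)=0$. Set $\phi_1=w'+\kappa w$ for $r>r_0$, and $\phi_1=\phi$ for $r<r_0$. Then $\phi_1$ is continuous, and for $r>r_0$

$$
|\phi_1|^2-|\phi|^2=2\kappa\,(|w|^2)',\qquad |\phi_1'|^2-|\phi'|^2=2\kappa\,(|w'|^2)' .
$$

The first identity shows that the norm is unchanged. The second shows that the radial kinetic energy falls by $2\kappa|\phi(r_0)|^2/m_b$.

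The potential energy changes by

$$
2\kappa\int_{r_0}^\infty U\,d|w|^2=-2\kappa\int_{r_0}^\infty|w|^2dU\le-2\kappa\sigma\|w\|^2 .
$$

The lower boundary term vanishes because $w=O(r-r_0)$. The upper one vanishes because $U(R)|w(R)|^2\le(2\kappa)^{-1}\int_R^\infty U|\phi|^2dr$ for large $R$.

The map multiplies the Fourier transform of the outer part of $\phi$ by the phase $(ip+\kappa)/(ip-\kappa)$. The norm $\|w\|$ depends only on the modulus of that transform, so it is the same at every repetition of the map. After $k$ steps, which impose $k$ linear conditions on $\phi$, we obtain a function $\phi_k$ that equals $\phi$ for $r<r_0$ and satisfies

$$
\|\phi_k\|=\|\phi\|,\qquad
\langle\phi_k|H_0|\phi_k\rangle\le\langle\phi|H_0|\phi\rangle-2k\kappa\sigma\|w\|^2 .
\tag{7}
$$

This map is known in signal theory as the removal of an all-pass factor [13], and it is related to the Abraham–Moses transformation [14]. Its use in the coupled-channel problem appears to be new.

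### B. A conservation law for the Cornell potential

Now let $V=-\alpha/r+\sigma r+C$, and let $u=rR$ be a real normalized eigenfunction with $L=0$ or $1$. Write

$$
a=m_b\alpha,\quad s=m_b\sigma,\quad \epsilon=m_b(E_n-C),\quad \lambda=L(L+1),\quad
F_j(p)=\int_0^\infty\frac{u}{r^j}e^{-ipr}dr .
$$

Then $F_j'=-iF_{j-1}$, and the radial equation transforms into

$$
(p^2-\epsilon)F_0+isF_0'-aF_1+\lambda F_2=-u'(0).
$$

For $L=0$ the $F_2$ term is absent. Multiply by $F_0^*$ and take the imaginary part. Every term is a total derivative, because

$$
\mathrm{Im}(F_0^*F_1)=-\tfrac12(|F_1|^2)',\qquad
\mathrm{Im}(F_0^*F_2)=-(\mathrm{Re}\,F_1^*F_2)',\qquad
\mathrm{Im}\,F_0^*=-\mathrm{Re}\,F_1' .
$$

The $F_j$ vanish as $p\to\infty$. Integrating, we find for every real $p$

$$
s|F_0|^2+a|F_1|^2=2\lambda\,\mathrm{Re}(F_1^*F_2)+2u'(0)\,\mathrm{Re}\,F_1 .
\tag{8}
$$

This is a pointwise form of a positive-commutator identity of the kind studied by Kato [15]. For S waves it reads

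$$
s|F_0|^2+a\,\big|F_1-R(0)/a\big|^2=R(0)^2/a .
\tag{9}
$$

The P-wave case is treated in Appendix A. In both cases $|F_0(p)|^2\le\rho_n$ for all real $p$, where

$$
\rho_{nS}=\frac{|R(0)|^2}{m_b^2\alpha\sigma},\qquad
\rho_{nP}=\frac{36\,|R'(0)|^2}{(\sqrt{sK}-2s)^2},\qquad K=a(a^2+4\epsilon).
\tag{10}
$$

The P-wave formula requires $K>4s$, which bottomonium satisfies amply.

## IV. Bounds for the bottomonium spectrum

### A. Number of levels

Let $N(E)$ and $N_0(E)$ count the eigenvalues of $H$ and $H_0$ below $E$. Let $N_d(E)$ count those of $H_0-d\,\theta(r_0-r)$. Suppose that, for some integer $k\ge1$ and some $d>0$,

$$
\frac1d\int_0^{r_0}|f|^2dr+\frac1{2k\kappa\sigma}\int_{r_0}^\infty\big(|f'|^2+\kappa^2|f|^2\big)dr\le Q[\chi]\qquad\text{for all }\chi .
\tag{11}
$$

Then, for any bare potential satisfying the hypothesis of Section III A,

$$
N_0(E)\le N(E)\le N_d(E)+k .
\tag{12}
$$

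The lower bound follows from trial states with $\chi=0$.

For the upper bound, take an $N(E)$-dimensional space on which $H-E$ is negative. Restrict it to states whose component $\phi$ obeys the $k$ conditions of Section III A. The remaining space has dimension at least $N(E)-k$. On it, integration by parts gives

$$
\int_{r_0}^\infty f^*\phi\,dr=-\int_{r_0}^\infty(f'+\kappa f)^*w\,dr,\qquad
\int_{r_0}^\infty|f'+\kappa f|^2dr\le\int_{r_0}^\infty\big(|f'|^2+\kappa^2|f|^2\big)dr .
$$

Using $2xy\le tx^2+y^2/t$ in the inner and outer regions separately, together with Eq. (11), we get

$$
2|\langle f,\phi\rangle|\le d\int_0^{r_0}|\phi|^2dr+2k\kappa\sigma\|w\|^2+Q[\chi].
$$

The middle term is the energy gained in Eq. (7). Therefore

$$
\langle\phi,\chi|H-E|\phi,\chi\rangle\ge\langle\phi_k|H_0-d\,\theta(r_0-r)-E|\phi_k\rangle .
$$

The left side is negative for every nonzero state in the space. So the map $(\phi,\chi)\mapsto\phi_k$ is injective, and the operator on the right is negative on its image. This proves Eq. (12).

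**S waves.** For $r_0=0$, condition (11) follows from Eq. (3) whenever $k\ge\nu$. Thus, for every potential with $V'\ge\sigma$ and at any coupling strength,

$$
\boxed{\,0\le N(E)-N_0(E)\le\lceil\nu(E)\rceil\,}
\tag{13}
$$

The bound does not involve $m_b$ or the short-distance part of the potential. Appendix B shows that for every $\nu>0$ it is attained by a linear potential.

**Higher waves.** For constant couplings, the Cauchy–Schwarz estimates leading to Eq. (5) hold at each $r$. Also, $\chi_i(0)=0$ implies $\int_0^{r_0}|\chi_i'|^2dr\ge(\pi/2r_0)^2\int_0^{r_0}|\chi_i|^2dr$. Hence Eq. (11) holds for any $r_0$, with

$$
k=\lceil\nu\rceil,\qquad d=\sum_i\frac{g_i^2}{B_i+\pi^2/(4m_ir_0^2)} .
\tag{14}
$$

For the Cornell potential one may take $r_0=2L(L+1)/(m_b\alpha)$. The loops are then dominated by a local well, whose depth stays finite at threshold, plus at most $\lceil\nu\rceil$ levels.

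### B. Mass shifts, continuum components and widths

For the Cornell potential, $|F_0|^2$ is at most $\rho_n$ and has $\int|F_0|^2dp/2\pi=1$. The integral in Eq. (6) is largest when this weight fills the interval $|p|<\pi/\rho_n$. It follows that

$$
\boxed{\,\Pi_n\le D\,\frac{\arctan x}{x}<\nu\,\sigma\rho_n,\qquad x=\frac{\pi}{\rho_n\kappa}\,}
\tag{15}
$$

For S waves, $\sigma\rho_n=|R(0)|^2/(m_b^2\alpha)$ is the Fermi–Segrè estimate of the level spacing [16]. So the one-loop shift is at most a fraction $\nu$ of that spacing. Near threshold the bound grows as $B^{-1/2}$ rather than $B^{-1}$.

**Configuration mixing.** Let $M_n$ lie below threshold, with $\delta M_n=E_n-M_n>0$, and evaluate $\Sigma$ at $M_n$. The span of the first $n$ eigenstates of $H$ contains a nonzero state with $\phi\perp u_1,\dots,u_{n-1}$. On this state $H-M_n\le0$. Hence $\phi\ne0$, and Eq. (2) gives

$$
\langle\phi|H_0-M_n|\phi\rangle\le\langle\phi|\Sigma|\phi\rangle .
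$$

Write $\phi=cu_n+\phi_\perp$. Equation (6) and the Cauchy–Schwarz inequality give

$$
\langle\phi|\Sigma|\phi\rangle\le\big(|c|\sqrt{\Pi_n}+\sqrt D\,\|\phi_\perp\|\big)^2
\le\Big(\frac{\Pi_n}{\delta M_n}+\frac{D}{E_{n+1}-M_n}\Big)\langle\phi|H_0-M_n|\phi\rangle .
$$

The last bracket must therefore be at least one. If $D<E_{n+1}-E_n$, we conclude that to all orders

$$
\delta M_n\le\frac{\Pi_n}{1-D/(E_{n+1}-E_n)} .
\tag{16}
$$

**Continuum component.** In the one-level approximation of Ref. [2], $P_{B\bar B}/P_{b\bar b}=d\Pi_n/dE$. This is at most $\Pi_n/B$, where $B=\min_iB_i$. Hence

$$
P_{B\bar B}\le\frac{\Pi_n}{B+\Pi_n}.
\tag{17}
$$

**Widths.** Above threshold, take constant couplings and let $k_i^2=m_i(M-W_i)$. The one-loop partial width of an $nS$ state is $\Gamma_i=2m_ig_i^2I^2/k_i$, where

$$
I=\int_0^\infty u\Big(\frac{\sin k_ir}{k_ir}-\cos k_ir\Big)dr=-\mathrm{Re}\,F_0(k_i)-\frac{\mathrm{Im}\,F_1(k_i)}{k_i}.
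$$

Equation (9) implies $s(\mathrm{Re}\,F_0)^2+a(\mathrm{Im}\,F_1)^2\le R(0)^2/a$. The Cauchy–Schwarz inequality then yields

$$
\Gamma_i\le\frac{2m_ig_i^2}{k_i}\,\rho_{nS}\Big(1+\frac{\sigma}{\alpha k_i^2}\Big).
\tag{18}
$$

The leading factor is the maximal Landau–Zener width of semiclassical predissociation theory [17]. Equation (18) turns that estimate into an inequality valid for every $n$.

### C. Numerical values

We evaluate the formulas with the following published inputs.

- The Cornell parameters are $m_b=5.18$ GeV, $\alpha=0.52$ and $\sigma=0.1826$ GeV$^2$ [18].
- For $1S$–$5S$, $|R(0)|^2=14.05,\ 5.668,\ 4.271,\ 3.663,\ 3.319$ GeV$^3$. For $1P$–$3P$, $|R'(0)|^2=2.067,\ 2.440,\ 2.700$ GeV$^5$ [18].
- For $1P$–$3P$ we take $E_n-C=0.30,\ 0.65,\ 0.93$ GeV. These are rounded down from the quenched spectrum of Ref. [2], whose parameters are nearly the same. Rounding down weakens the bound.
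- The constant lattice couplings are $47.2$ MeV (light) and $24.5$ MeV (strange) [11]. The meson masses are 5.313 and 5.403 GeV, and the thresholds are 10627 and 10807 MeV.

These give $A=0.01508$ GeV$^3$. In Eq. (16) we use the conservative spacing $E_{n+1}-E_n=0.2$ GeV. Each row of Table I assumes that the dressed level has the listed mass.

**Table I.** Upper bounds from Eqs. (15)–(17), with energies in MeV. The last column gives the $\Upsilon$ and $h_b$ shifts of Ref. [2].

| Level | $M$ | $\rho_n$ (GeV$^{-1}$) | $D$ | $\Pi_n\le$ | $\delta M\le$ | $P_{B\bar B}\le$ | Ref. [2] |
|---|---|---|---|---|---|---|---|
| $1S$ | 9445 | 5.51 | 2.33 | 2.3 | 2.4 | 0.2% | 58 |
| $2S$ | 10017 | 2.22 | 4.41 | 3.8 | 3.9 | 0.7% | 68 |
| $3S$ | 10355 | 1.68 | 9.52 | 6.3 | 6.6 | 2.3% | 68 |
| $4S$ | 10579 | 1.44 | 49.0 | 16.5 | 22 | 26% | 76 |
| $1P$ | 9900 | 4.73 | 3.73 | 3.6 | 3.7 | 0.5% | 86 |
| $2P$ | 10260 | 3.04 | 7.17 | 6.3 | 6.5 | 1.7% | 79 |
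| $3P$ | 10520 | 2.43 | 22.9 | 14.6 | 17 | 12% | 80 |

For the deep levels, Eq. (15) is close to the elementary bound $D$. For $4S$, which lies just below the spin-averaged threshold, it is three times stronger.

The bounds have the size of the shifts found numerically in Ref. [10], with a different vertex shape and meson potential. They exclude shifts as large as those of Ref. [2] for the lattice Hamiltonian. Much of that difference comes from the coupling itself, since the $^3P_0$ vertex of Ref. [2] peaks at 0.22 GeV in the heavy-quark limit.

For level counting, $\nu\le1$ holds whenever $E$ is at least 0.3 MeV below threshold. In that range the loops add at most one S-wave level, for every potential with $V'\ge0.1826$ GeV$^2$. For Cornell P waves, Eq. (14) gives $d<13$ MeV, so $N(E)\le N_0(E+13\ \mathrm{MeV})+1$. Any further isoscalar level in these sectors would need dynamics absent from Eq. (1), such as an attraction between the mesons.

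For a $5S$ state at 10885 MeV, Eq. (18) limits the two-body width to $33+24=57$ MeV, from the light and strange channels respectively. The measured total width of the $\Upsilon(10860)$ is $37\pm4$ MeV [1].

## V. Conclusions and discussions

We have obtained analytic upper bounds on the loop effects that Ref. [2] and its successors computed model by model. The number of extra S-wave levels is at most $\lceil\nu\rceil$ for any potential with $V'\ge\sigma$, and this cannot be improved. For the Cornell potential, the wave function at the origin bounds the S- and P-wave shifts and the S-wave widths in closed form.

The results have the following limits.

- They assume local couplings, so they omit the recoil terms of the $^3P_0$ vertex.
- Optimality is proved only for Eq. (13). For $L\ge2$ we have Eq. (12) and the elementary bound $\delta M\le D$, but no analogue of Eq. (10).
- Above threshold we bound widths, but not mass shifts or the number of resonances. The nature of the $\Upsilon(10753)$ is therefore not decided here.
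- Table I uses spin-averaged thresholds. It also extends to all $r$ couplings that were fitted between about 0.7 and 1.6 fm, at $m_\pi=280$ MeV.

Better lattice data would change only the constants in Eq. (3), since the derivation of Eqs. (13), (15) and (16) uses nothing else about the meson sector.

## Appendix A: The P-wave momentum bound

For $L=1$ we have $u\simeq cr^2$ near the origin, with $c=R'(0)$. Put $v_j=u/r^j$. Then $u''/r-2u/r^3=v_1''+2v_2'$, so the radial equation divided by $r$ reads

$$
-v_1''-2v_2'-av_2+su-\epsilon v_1=0 .
$$

Since $v_1(0)=0$ and $v_1'(0)=v_2(0)=c$, its transform is

$$
(a+2ip)F_2=3c+sF_0+(p^2-\epsilon)F_1 .
$$

Insert this into Eq. (8), with $\lambda=2$ and $u'(0)=0$, and set $Z=F_1/(a-2ip)$. The explicit dependence on $p$ cancels:

$$
s|F_0|^2=4\,\mathrm{Re}\big[Z^*(3c+sF_0)\big]-K|Z|^2\le\frac4K|3c+sF_0|^2 .
$$

Hence $\sqrt{sK}\,|F_0|\le6|c|+2s|F_0|$, which gives Eq. (10).

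## Appendix B: Optimality of the level bound

Take $L=0$, $V=\sigma r+C$, and one channel with $l=1$, mass $m$ and constant coupling $g$. Then $\kappa^2=mB$ and $\nu=mg^2/(2\sigma\kappa)$. Let $k<\nu\le k+1$, with $k\ge0$ an integer. We show that $N-N_0=k+1$ for a suitable $C$.

On the whole line define $h=p^2/m_b+\sigma x$. For a Schwartz function $\psi$, put $\chi=-h\psi/g$ and

$$
q[\psi]=\langle\chi|(p^2+\kappa^2)/m|\chi\rangle-\langle\psi|h|\psi\rangle .
$$

We pass to momentum space, as in the Demkov–Osherov model [19]. Writing $\tilde\psi=e^{ip^3/(3m_b\sigma)}\zeta(p)$ turns $h$ into $i\sigma\,d/dp$ acting on $\zeta$. With $p=\kappa\tan\vartheta$ and $\zeta=e^{-i\nu\vartheta}y(\vartheta)$,

$$
2\pi q=\frac{\sigma^2}{mg^2}\int(p^2+\kappa^2)|\zeta'|^2dp-\sigma\int\zeta^*i\zeta'\,dp
=\frac{\sigma}{2\nu}\int_{-\pi/2}^{\pi/2}\big(|y'|^2-\nu^2|y|^2\big)d\vartheta .
$$

The Dirichlet eigenvalues on this interval are $1,4,9,\dots$. So $q$ is negative on a $k$-dimensional space of smooth, compactly supported $y$. The corresponding $\psi$ are Schwartz functions. By continuity of $q$, we can cut them off to compact support in $x$ while keeping $q$ negative.

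Now set $x=r-(E-C)/\sigma$, so that $H_0-E=h$. As $C\to-\infty$, the supports move to large $r$, and the meson centrifugal term tends to zero on them. There are arbitrarily negative values of $C$ for which $E$ is a bare eigenvalue, $E=E_{n+1}$. Choose one of them, so that $N_0(E)=n$.

The form of $H-E$ is negative on the $k$-dimensional space of states $(\psi,\chi)$. These states are orthogonal, with respect to the form, to every $(u_j,0)$, because $h\psi+g\chi=0$. Adding the states $(u_j,0)$ with $j\le n+1$ gives a space of dimension $n+1+k$ on which $H-E\le0$. Its only null direction is $(u_{n+1},0)$.

Suppose that $N(E)<n+1+k$. This space would then contain a nonzero vector orthogonal to all eigenstates of $H$ below $E$. That vector would be null, and hence an eigenvector of $H$. But $(u_{n+1},0)$ is not an eigenvector, since $gu_{n+1}\neq0$. Therefore $N-N_0\ge k+1=\lceil\nu\rceil$, and equality holds in Eq. (13).
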